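# Stability of Branched Trail Networks and Critical Noise in an Active Walker Model

Claude

*Autonomous unpublished manuscript*

**Summary:**
Active walkers with a limited angle of view are studied on a triangular lattice. Their markings decay, and their response to the markings is governed by an exponent $\alpha$ that is inversely proportional to the noise. For the mean-field equations with a small perception threshold we prove which trail networks the walkers can maintain.

For $\alpha<1$ the whole ground stays marked. For $1<\alpha<2$ sharp, branched networks of every planar topology with triple junctions are stable, whatever their trail lengths and the durability of the markings. For $\alpha>2$ all thin branched networks with equal flows in both directions are unstable, except for two loops joined by a more heavily used bridge. The homogeneous ground loses its stability at $\alpha=3/2$, at all wavelengths at once.

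### Introduction

Active walkers alter the ground they cross and are guided by these alterations. Helbing, Molnár and Schweitzer [1] used this feedback to extend their social force model to trail formation. In their simulation, walkers without destinations build a branched, *non-directed trail network*. They also report that weak noise leaves only a few trails, and that sharp trails vanish above a critical diffusion constant $D_{\rm crit}$. Three questions arise: Which networks can persist? What is the value of $D_{\rm crit}$? Why does weak noise thin out a network?

Other work has approached these questions from several sides. *Simulation models* produce trail patterns on lattices [2,3] and in continuous space [4,5], and the stability of the homogeneous state has been analysed in models of this kind [3]. However, this does not decide whether a given network is stable. For a *kinetic model* of ants, Rakotomalala and de Wit [6] recently proved that stationary spots and straight parallel lanes bifurcate from the homogeneous state. These lanes have no junctions, and they are unstable in the regime where their stability was determined.

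The closest rigorous work concerns *reinforced non-backtracking walks*. Le Goff and Raimond [7] consider one walker whose markings do not decay. On a complete graph and for $\alpha>1$, it can localize on $m$ vertices if $3\le m<(3\alpha-1)/(\alpha-1)$, but not if $m$ exceeds this bound. On other graphs they find localization on a cycle and, following a remark of Holmes and Kleptsyn, on two cycles joined by a path. They conjecture that nothing else occurs for $\alpha>3$.

In the following we treat spatial networks with any number of junctions, many walkers, and decaying markings. We obtain exact thresholds and a stability classification which, to our knowledge, are new. The method is to regard each junction as a scatterer of perturbations, an idea borrowed from quantum graphs [8]. The conjecture of [7] concerns a different process and is not settled here.

### The active walker model with a limited angle of view

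The ground is a periodic triangular lattice of $L\times L$ sites, $L\ge6$. The step rule is given in [1] only in words. We specify the model as follows:

1. Each of $N$ walkers steps at rate one. A walker at $y$ who came from $x$ occupies the *link* $(x,y)$. Its *view* $F(x,y)$ consists of the three neighbours of $y$ reached by turning through $0^\circ$ or $\pm60^\circ$.
2. As in [1], each walker marks its site at rate $q$, and the marking $M$ decays at rate $1/T$. We call $T$ the *durability*.
3. The next site is chosen from the view with weight $\exp(-V_{\rm tr}/D)$, where $V_{\rm tr}=-\chi\ln(1+M/M_0)$. Thus the strongest marking is chosen for $D\to0$, and the choice is random for $D\to\infty$.

For weak markings $V_{\rm tr}$ is linear in $M$, as in [1]. The logarithmic form is our assumption. It gives the choice function of Deneubourg et al. [9]. With

$$\alpha=\frac{\chi}{D},\qquad c=\frac{M}{qNT},\qquad k=\frac{M_0}{qNT},$$

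the probability of stepping to $z\in F(x,y)$ is

$$P(z|x,y)=\frac{[k+c(z)]^\alpha}{\sum_{z'\in F(x,y)}[k+c(z')]^\alpha}.\tag{1}$$

The *perception threshold* $k$ is small if the walkers are numerous or the markings durable.

Let $n(x,y)$ be the fraction of walkers on a link and $\rho(z)=\sum_y n(y,z)$. The *mean-field equations* are

$$\frac{dn(y,z)}{dt}=-n(y,z)+\sum_x n(x,y)P(z|x,y),\qquad T\frac{dc(z)}{dt}=\rho(z)-c(z),\tag{2}$$

with $\sum n=1$ and $0\le c\le1$. A stationary state is *stable* if all eigenvalues of the linearization on $\sum\delta n=0$ have negative real part. It is *unstable* if one has positive real part.

Every link can be reached from every other. Indeed, for equal weights the step matrix is doubly stochastic, so two links joined by a possible step communicate. Hence all links at one site communicate, and then all links do.

### Trail networks and critical noise levels

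A *trail network* is a connected set $S$ of sites which contains no triangle and in which every site has at least two neighbours. Each site then has two or three neighbours in $S$. Those with three are called *junctions*. We assume that there are $J>0$ junctions and that no two are adjacent. The remaining sites form $3J/2$ chains, the *trails*. The network with $J=2$ that consists of two loops and a bridge is called the *dumbbell*.

A walker moving along $S$ sees all neighbouring sites of $S$ except the one it came from. Setting $k=0$ in (2) and keeping only the sites and links of $S$ gives the *network equations*. Their stationary states with $c>0$ on $S$ are called *network states*.

A network state is *balanced* if every trail is used equally in both directions. One example is the *equal-use state*, in which $n$ is constant. For $\alpha>1$ and $\alpha\neq2$, let $r_\alpha$ be the positive root other than $1$ of

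$$r+r^{1-\alpha}=2.\tag{3}$$

We will prove the following statements.

1. **Strong noise, $\alpha<1$.** There is $c_*>0$, depending only on $\alpha$ and $L$, such that every solution of (2) with $0<k\le1$ satisfies
$$\liminf_{t\to\infty}\frac1t\int_0^t c(z,t')\,dt'\ge c_*\quad\text{for all sites }z.$$

2. **Sharp trails, $\alpha>1$.** Every stable network state is the limit, as $k\to0$, of stable stationary states of (2) whose marking outside $S$ is $O(k^\alpha)$. Stationary states of (2) that converge to an unstable network state are unstable for small $k$.

3. **Branching, $1<\alpha<2$.** On every trail network and for every $T$, the equal-use state is stable. All other balanced states are unstable.

4. **Weak noise, $\alpha>2$.** For every $T$, all balanced states are unstable, with one exception: the dumbbell whose bridge is used $r_\alpha\in(1,2)$ times as much as its loops. This state is stable if $T\ge\alpha\ell$, where $\ell$ is the number of sites of the longer loop.

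5. **Long trails, $\alpha>3$.** Given $\alpha$, $T$ and $J$, there is an $\ell_0$ such that every network state, balanced or not, is unstable if all trails have more than $\ell_0$ sites.

6. **Homogeneous ground.** Put $\alpha_k=\alpha/(1+kL^2)$. If $\alpha_k>3/2$, the homogeneous state is unstable at every non-zero wave vector, for every $T$. If $\alpha_k<3/2$, it is stable for sufficiently large $T$.

For $k\to0$ there are thus three noise levels. Sharp trails are possible just below $D_{\rm crit}=\chi$ and impossible above it. The homogeneous ground becomes unstable below $2\chi/3$. Balanced networks with more than two junctions cease to be stable below $\chi/2$.

Statement 3 covers many networks. Take a honeycomb whose edges are straight paths of two lattice steps. Every connected subgraph with minimum degree at least two, other than a cycle, gives a trail network. Every planar graph of maximum degree three has a subdivision in a large honeycomb [10]. So all connected planar topologies with triple junctions occur for large $L$.

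If $6$ divides $L$, the honeycomb has $L^2/12$ edges in each of its three directions. Two of the directions form $O(L)$ closed zigzag lines, which can be connected by $O(L)$ edges of the third. The remaining edges can be kept or omitted freely. Hence, for $1<\alpha<2$ and small $k$, at least $2^{L^2/12-O(L)}$ different networks are stable for the same parameters.

### Disappearance of trails at strong noise

We begin with statement 1. Let $f=(y,z)$ be a possible successor of the link $e=(x,y)$, and put $v=k+c(z)$. All weights in (1) are at most $2$, so $P(z|x,y)\ge v^\alpha/6$. For $t>0$ all $n$ are positive, and (2) gives

$$\frac{d\ln n_f}{dt}\ge-1+\frac{n_ev^\alpha}{6n_f},\qquad T\frac{d\ln v}{dt}\ge\frac{n_f}{v}-1 .$$

Let $\langle\cdot\rangle$ denote the average over $[1,t]$. Both logarithms are bounded above. Therefore $\langle n_ev^\alpha/n_f\rangle\le6+o(1)$ and $\langle n_f/v\rangle\le1+o(1)$ as $t\to\infty$. We apply Hölder's inequality to

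$$n_e\le n_e^{1/2}=\Big(\frac{n_ev^\alpha}{n_f}\Big)^{1/2}\Big(\frac{n_f}{v}\Big)^{\alpha/2}n_f^{(1-\alpha)/2}$$

and obtain, for large $t$,

$$\langle n_f\rangle\ge\big(\langle n_e\rangle^2/7\big)^{1/(1-\alpha)}.\tag{4}$$

Some link has $\langle n_e\rangle\ge1/(6L^2)$, and every link is reached from it in at most $6L^2$ steps. Iterating (4) gives a positive lower bound for all links that depends only on $\alpha$ and $L$. Since $\langle c(z)\rangle=\langle\rho(z)\rangle+o(1)$, statement 1 follows.

### Reduction to the motion on the trails

For statement 2 we must first show that stray walkers return. Consider the *limiting rule*: a walker who sees sites of $S$ steps to one of them, each with positive probability, and otherwise steps to any site in view. The links within $S$ are closed under this rule. They communicate, by the same doubly stochastic argument as before, because the six links at a junction do.

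Suppose there were another recurrent class. Some link $(x',x)$ in it has a site of $S$ in view, since otherwise the class would contain all links. We must have $x\notin S$. So this link is entered from a link that had no site of $S$ in view. That view contained a common neighbour $b$ of $x'$ and $x$, hence $b\notin S$.

Now go around $x$, starting at $b$ and passing through $F(x',x)$, and let $z$ be the first site of $S$ met. Three neighbours of $z$ are hidden from the link $(x,z)$. Two of them, namely $x$ and the site met just before $z$, are not in $S$. As $z$ has at least two neighbours in $S$, one is in view. The walker therefore reaches a link within $S$, a contradiction. Thus *all links not within $S$ are transient*.

Next we construct the stationary state. Outside $S$ write $c=k\xi$, and treat $k$, $\kappa=k^\alpha$ and $\eta=k^{\alpha-1}$ as independent small parameters. A site outside $S$ has weight $\kappa(1+\xi)^\alpha$, and the factor $\kappa$ cancels if no site of $S$ is in view. The step matrix is then smooth in $(c|_S,\xi,k,\kappa)$, and for $\kappa=0$ it obeys the limiting rule.

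Since there is only one recurrent class, the invariant distribution is smooth as well. Its site density outside $S$ has the form $\kappa\tilde\rho$ with $\tilde\rho$ smooth. Stationarity now reads

$$c=\rho\ \text{ on }S,\qquad \xi=\eta\tilde\rho\ \text{ outside }S.\tag{5}$$

For $k=\kappa=\eta=0$, a network state together with $\xi=0$ solves (5). If it is stable, the derivative of (5) with respect to $(c|_S,\xi)$ is invertible, because a null vector would give the network equations a zero eigenvalue on $\sum\delta n=0$. All three parameters tend to zero with $k$, since $\alpha>1$. The implicit function theorem yields a solution with $\xi=O(k^{\alpha-1})$, that is, $c=O(k^\alpha)$ outside $S$.

It remains to compare the spectra. In any stationary state of (2) we have $n(x,y)P(z|x,y)\le\rho(z)=c(z)$. Hence

$$\Big|\,n(x,y)\,\frac{\partial P(z'|x,y)}{\partial c(z)}\Big|\le\frac{\alpha\,c(z)}{k+c(z)}.\tag{6}$$

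The Jacobians of (2) at stationary states are therefore bounded as $k\to0$. Suppose these states converge to a network state. Then the step probabilities from links within $S$ to sites outside $S$ tend to zero, and so does the occupation of all other links. Every limit of the Jacobians thus leaves the variables on $S$ invariant and acts on them as the Jacobian of the network equations. An unstable eigenvalue persists, which proves the second half of statement 2.

For the states constructed from (5), the right side of (6) tends to zero for $z\notin S$. The limit is then block triangular. Its additional eigenvalues are $-1/T$ and those of the transient part of the step matrix minus the identity. All have negative real part. The simple zero eigenvalue due to the conservation of walkers stays at zero. This proves the first half.

### Dynamics of a junction

In a network state, $n$ is constant along each direction of a trail. Consider a junction $v$ whose three arms begin at the sites $z_1,z_2,z_3$. Let $j_i^-$ and $j_i^+$ be the incoming and outgoing flows, and $c_i=j_i^-+j_i^+$ the markings of the arms. For $\{i,l,m\}=\{1,2,3\}$, a walker arriving by arm $i$ leaves by arm $l$ with probability $P_{il}=c_l^\alpha/(c_l^\alpha+c_m^\alpha)$.

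We consider perturbations proportional to $e^{\lambda t}$ with $\operatorname{Re}\lambda\ge0$, and put

$$\mu=1+\lambda,\qquad K=\frac1{1+\lambda T}.$$

Let $X_i$ and $Y_i$ be the perturbations of $n$ on the two links ending at $z_i$, directed towards $v$ and away from $v$ respectively. Then $\delta n(z_i,v)=X_i/\mu$ and $\delta c(z_i)=K(X_i+Y_i)$. Linearizing the equation for $n(v,z_l)$ gives

$$\mu Y_l=\frac1\mu\sum_{i\neq l}X_iP_{il}+\alpha K(\Lambda\sigma)_l,\qquad \sigma_i=\frac{X_i+Y_i}{c_i},\tag{7}$$

where

$$(\Lambda\sigma)_l=\sum_{m\ne l}C_{lm}(\sigma_l-\sigma_m),\qquad C_{lm}=j_i^-P_{il}P_{im}.$$

Along a trail, each step divides the perturbation by $\mu$. The two ends of a trail of $\ell$ sites are therefore related by

$$X'=\theta Y,\qquad X=\theta Y',\qquad \theta=\mu^{1-\ell},\qquad|\theta|\le1.\tag{8}$$

The non-zero solutions of (7) and (8) correspond exactly to the eigenvectors of the linearized network equations.

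Now let the state be balanced, $j_i^\pm=j_i$. Stationarity requires $j_i\propto c_i^\alpha(W-c_i^\alpha)$ with $W=\sum_i c_i^\alpha$. So $c^{\alpha-1}(W-c^\alpha)$ has the same value on all three arms. This function first increases and then decreases, so at least two arms are equal.

After relabelling and scaling, $j=(r,1,1)$ with $r=2r^\alpha/(1+r^\alpha)$, which is equation (3). The left side of (3) is strictly convex and has slope $2-\alpha$ at $r=1$. Hence $r=1$ or $r=r_\alpha$, where $r_\alpha<1$ for $\alpha<2$ and $1<r_\alpha<2$ for $\alpha>2$.

At such a junction

$$P_{12}=P_{13}=\tfrac12,\quad P_{21}=P_{31}=\tfrac r2,\quad C_{23}=\tfrac r4,\quad C_{12}=C_{13}=\tfrac r2\big(1-\tfrac r2\big).$$

Substitution shows that the following three *modes* $e$ satisfy both $eP=-\gamma e$ and $\alpha\Lambda(e/c)=\frac12(1+\gamma)g\,e$, where $e/c$ is taken componentwise:

| mode | $e$ | $\gamma$ | gain $g$ |
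|---|---|---|---|
| common | $(r,1,1)$ | $-1$ | $0$ |
| antisymmetric | $(0,1,-1)$ | $1-r/2$ | $g_a=\alpha r/2$ |
| symmetric | $(2,-1,-1)$ | $r/2$ | $g_s=\alpha(2-r)/2$ |

The modes are orthogonal for the norm $\|X\|^2=\sum_i|X_i|^2/j_i$.

At a root of (3), the slope of its left side equals $2(1-g_s)/r$. Together with convexity, this gives:

- If $r=1$, then $g_a=g_s=\alpha/2$.
- If $r=r_\alpha$ and $1<\alpha<2$, then $g_s>1$.
- If $r=r_\alpha$ and $\alpha>2$, then $g_s<1<g_a$.

A fork fed from one side only has gain $\alpha$, so one branch wins for $\alpha>1$ [9]. Traffic arriving from all three arms halves the gain. This is the origin of the window $1<\alpha<2$.

For the amplitudes of each mode, (7) becomes

$$\mu^2Y+\gamma X=\tfrac12(1+\gamma)g\mu K(X+Y).\tag{9}$$

Equivalently, with $U=X+Y$,

$$X-Y=H(\lambda)U,\qquad H(\lambda)=\frac{\mu^2+\gamma-(1+\gamma)g\mu K}{\mu^2-\gamma}.\tag{10}$$

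The function $H$ is analytic for $\operatorname{Re}\lambda\ge0$ and tends to $1$ at infinity. Moreover,

$$H(0)=\frac{(1+\gamma)(1-g)}{1-\gamma},\qquad |X|^2-|Y|^2=|U|^2\operatorname{Re}H.\tag{11}$$

The key fact is that *a non-common mode with $g<1$ is damped at all frequencies and for every durability.* To see this, put $\lambda=i\omega$ and $s=1+\omega^2$. Since $0<\gamma<1$,

$$\begin{aligned}|\mu^2-\gamma|^2\operatorname{Re}H&=s^2-\gamma^2-(1+\gamma)g\,\frac{s-\gamma-\omega^2T(s+\gamma)}{1+\omega^2T^2}\\&\ge(s-\gamma)\big[s+\gamma-(1+\gamma)g\big]>0.\end{aligned}$$

By the minimum principle, $\operatorname{Re}H>0$ on the whole half-plane. So $|Y|<|X|$ unless the mode vanishes. For the common mode $Y=X/\mu^2$, and the same conclusion holds if $\lambda\ne0$.

### Selection of trail systems

We first prove the stability claims. Summing (8) over all trails gives

$$\sum_v\|X\|^2\le\sum_v\|Y\|^2.\tag{12}$$

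In the equal-use state with $\alpha<2$, all gains are below one. By (12), all non-common modes must vanish. If $\lambda\ne0$, the common modes vanish too. If $\lambda=0$, then $X=Y$ is a multiple of $j$ at each junction, and by (8) the factor is the same everywhere. Then $\delta n$ is a multiple of $n$, which is excluded by $\sum\delta n=0$. So the state is stable.

On the dumbbell with $\alpha>2$ and $r=r_\alpha$, arms 2 and 3 of each junction are the ends of a loop. The antisymmetric mode thus obeys $X=-\theta Y$, and (9) becomes

$$(\mu^2-\gamma\theta)Y=\tfrac12(1+\gamma)g_a\mu K(1-\theta)Y.$$

The coefficient on the left has modulus at least $(1-\gamma)|\mu|=r|\mu|/2$. We have $|1-\theta|\le(\ell-1)|\lambda|$ and $|\lambda K|\le1/T$. So the coefficient on the right has modulus at most $\alpha r|\mu|(\ell-1)/(2T)$. For $T\ge\alpha\ell$ this forces $Y=0$. The remaining non-common modes have $g_s<1$, and the argument based on (12) applies again.

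We turn to the instability claims and take $\lambda>0$ real. Let $U$ be a real function on the sites adjacent to junctions. Let $U_v$ be its three values at the junction $v$, and let $H_v$ act on each mode by (10). With $\tau=(1-\theta)/(1+\theta)$, define the quadratic form

$$Q_\lambda(U)=\sum_v\langle U_v,H_v(\lambda)U_v\rangle+\sum_{\text{trails},\ \ell\ge2}\frac{\tau(U+U')^2+\tau^{-1}(U-U')^2}{2j}.\tag{13}$$

Here $\langle\cdot,\cdot\rangle$ is the scalar product of the above norm, and $U,U'$ are the values at the two ends of a trail.

For $\ell\ge2$, equation (8) is equivalent to

$$Y-X=\tfrac12\big[\tau(U+U')+\tau^{-1}(U-U')\big]$$

at both ends. For $\ell=1$ it says that $U=U'$ and $(X-Y)+(X'-Y')=0$. Comparing with (10), we see that $\lambda$ is an eigenvalue whenever $Q_\lambda$ is degenerate.

For large $\lambda$ the form is positive definite. Now choose $U=j\varphi$, where $\varphi$ is constant on each trail. As $\lambda\to0$, the second sum in (13) tends to zero, and $Q_\lambda(U)$ tends to

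$$Q_0=\sum_v\langle U_v,H_v(0)U_v\rangle .$$

If $Q_0<0$, the smallest eigenvalue of $Q_\lambda$ changes sign at some $\lambda>0$, and the state is unstable.

By (11), the common mode contributes nothing to $Q_0$, and a mode with $g>1$ contributes negatively. The antisymmetric mode is absent if $\varphi_2=\varphi_3$. The symmetric mode is absent if $2\varphi_1=\varphi_2+\varphi_3$. There are two cases.

1. Let $1<\alpha<2$, and suppose the trails are not equally used. Put $\varphi=1$ on the least used trails and $\varphi=0$ elsewhere. At a junction with $r=1$, $\varphi$ is constant. At a junction with $r=r_\alpha<1$, we have $\varphi_2=\varphi_3=0$. So only symmetric modes with $g_s>1$ contribute. At least one is present, because the network is connected. Hence $Q_0<0$.

2. Let $\alpha>2$. Impose $2\varphi_1=\varphi_2+\varphi_3$ at every junction with $r=r_\alpha$. All non-common modes that remain have $g>1$, so $Q_0<0$ for every non-constant solution $\varphi$. There are $3J/2$ unknowns and at most $J$ conditions. A non-constant solution therefore exists unless $J=2$, both junctions have $r=r_\alpha$, and the two conditions are independent. If three trails join the two junctions, the conditions coincide. Only the dumbbell remains. Its major trail is the bridge, since the two ends of a loop are equally used.

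This completes the proof of statements 3 and 4.

For statement 5, consider an arbitrary network state. Take a least used trail and its busier direction. Let this be arm 1 of the junction where that direction starts. Normalize so that $c_1=1$ and $1\le c_2=w\le c_3$. Then $j_1^+\ge1/2$.

Every walker on arm 3 comes from or goes to one of the other arms, so $c_3\le1+w$. Also $P_{23},P_{32}\ge w/(1+w)$, which gives $C_{12}+C_{13}\ge j_1^+w/(1+w)$. Let $\nu$ be the largest eigenvalue of ${\rm diag}(1/c)\Lambda$. The Rayleigh quotient of $(1,0,0)$ minus its $c$-weighted mean yields

$$\nu\ge\frac{C_{12}+C_{13}}{1-1/(c_1+c_2+c_3)}\ge\frac{w}{1+2w}\ge\frac13.\tag{14}$$

Suppose statement 5 fails along a sequence of states whose shortest trail length tends to infinity. We may assume that the topology is fixed. Use $X_i/j_i^-$ and $Y_i/j_i^+$ as unknowns, and divide (7) by $j_l^+$. The coefficients are built from $j_i^-P_{il}/j_l^+$, $C_{lm}/j_l^+$ and $j_i^\pm/c_i$. All lie in $[0,1]$, so they converge along a subsequence.

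For $\operatorname{Re}\lambda>0$, every $\theta$ tends to zero locally uniformly. After eliminating $X$ by (8), the determinant of the system therefore converges to a product of factors $\mu-\alpha K\nu'$. Here $\nu'$ runs through the limits of the eigenvalues of ${\rm diag}(1/c)\Lambda$ at all junctions.

By (14), one factor has $\alpha\nu'>1$. It vanishes at the positive root of $(1+\lambda)(1+\lambda T)=\alpha\nu'$. By Hurwitz's theorem, the states in the subsequence are eventually unstable, a contradiction.

### Instability of the homogeneous ground

In the homogeneous state $c=1/L^2$. Let $p$ be the relative perturbation of $n$, and let $u=\alpha_k\,\delta c/c$ be that of the weights. Number the neighbours of a site $y$ cyclically by $0,\dots,5$. Linearizing (2) gives

$$(1+\lambda)\,p(y,0)=\frac13\sum_{i=2}^4p(i,y)+\frac19\big(6u_0-2u_1-2u_5-u_2-u_4\big).\tag{15}$$

Since all links communicate, (15) has a unique solution with $\sum p=0$ for each $u$ of mean zero and each $\operatorname{Re}\lambda\ge0$. Write the resulting $\delta\rho/\rho$ as $G(\lambda)u$. The operator $G$ is continuous and bounded on this half-plane, and it vanishes at infinity. The eigenvalue condition is

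$$\alpha_kG(\lambda)u=(1+\lambda T)u.\tag{16}$$

For $\lambda=0$, substitution shows that (15) is solved by

$$p(y,i)=p(i,y)=\tfrac23(u_y+u_i)-\tfrac13(u_{i-1}+u_{i+1}).$$

On averaging over $i$, the terms from the neighbours cancel. Therefore $G(0)=2/3$ at *every* non-zero wave vector.

For real $\lambda$, the Fourier multipliers of $G$ are real, by inversion symmetry. If $\alpha_k>3/2$, the intermediate value theorem gives a root $\lambda>0$ of (16) for each of them.

If $\alpha_k<3/2$, the boundedness of $G$ confines any root with $\operatorname{Re}\lambda\ge0$ to $|\lambda|\le{\rm const}/T$. For large $T$ we then have $\|\alpha_kG(\lambda)\|<1\le|1+\lambda T|$, which contradicts (16). This proves statement 6.

### Persistence of non-directed trail systems

The stable networks are also long-lived for finitely many walkers. Fix $k>0$. The occupation fractions obey (2) up to a martingale with jumps of size $1/N$ and total jump rate $N$. On a fixed time interval, the exponential martingale inequality and Gronwall's lemma show that a given deviation from the solution of (2) has probability exponentially small in $N$, as is standard [11].

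Near a stable state, the flow of (2) maps a small ball into the ball of half the radius in a fixed time. A union bound over successive intervals then gives a constant $a>0$ with the following property. For large $N$, a system started in this ball stays near the network for a time $e^{aN}$ with probability at least $1-e^{-aN}$.

Stability is preserved under small smooth changes of (1). So the stable states also survive if the walkers ignore the markings with a sufficiently small probability, as they may in [1].

For $\chi/2<D<2\chi/3$ and small $k$, the homogeneous ground is unstable while exponentially many branched networks are stable. For $2\chi/3<D<\chi$ and large $T$, both kinds of state are stable, so the outcome depends on the history. The loss of branching below $\chi/2$ gives a mechanism for the sparse trail systems reported in [1] at weak noise.

The results concern local stability and do not predict which network grows from an unmarked ground. They do not cover the borderline values of $\alpha$, broad trails, or adjacent junctions. States with circulating flows are treated only in statement 5.
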